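\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
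\DeclareMathOperator{\Ent}{Ent}

\title[Wasserstein gradient flows over metric graphs: a short proof]
{A short proof of the gradient flow formulation of diffusion equations
over a metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Erbar, Forkert, Maas, and Mugnolo on
optimal transport over a metric graph: the Benamou--Brenier formula, and the
characterisation of McKean--Vlasov equations as Wasserstein gradient flows.
Both rest on the observation that the time integral of a flux is automatically
a bounded function, so that nothing has to be regularised in space. A single
inequality for time averages then yields the chain rule for the entropy. It
also shows that every weak solution with finite initial entropy has finite
dissipation.
\end{abstract}

\maketitle

\section{Introduction}

This article revisits two theorems of Erbar, Forkert, Maas, and Mugnolo
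\cite{EFMM} on the Wasserstein space $(\cP(\G),W_2)$ over a metric graph $\G$,
that is, over a finite connected network of intervals. The first describes the
absolutely continuous curves in this space by the continuity equation. The
second builds on the first and identifies diffusion equations as gradient
flows. We prove both in full generality, starting from textbook facts.

\smallskip

The Euclidean proofs do not carry over to $\G$, because a velocity field need
not generate a flow and the entropy need not be semi-convex along geodesics.
In \cite{EFMM} these obstacles are overcome by a spatial regularisation,
carried out on a larger graph with an extra edge at every vertex. Our starting
point is that the continuity equation $\partial_t\mu_t+\nabla\cdot J_t=0$
already contains the regularity that is needed. Integration in time gives
\[
  \nabla\cdot K=\mu_s-\mu_t,\qquad\text{where } K=\int_s^tJ_r\dd r .
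\]
On an interval, a distribution whose derivative is a finite measure is a
bounded function. Hence every absolutely continuous function on $\G$ is an
admissible test function, however singular $\mu_t$ and $J_t$ may be
(Lemma~\ref{lem:flux}).

\subsection*{The Benamou--Brenier formula}

The formula of Benamou and Brenier \cite{BB} expresses $W_2^2$ as a minimal
kinetic energy. The substantial step in its proof is the bound
\[
  W_2(\mu_0,\mu_T)\le\int_0^T\|v_t\|_{L^2(\mu_t)}\dd t
\]
for solutions to the continuity equation with $J_t=v_t\mu_t$. Gigli and Han
\cite{GH} proved such a bound on metric measure spaces, for curves with bounded
densities, by testing with the Hopf--Lax semigroup. The proof in \cite{EFMM}
regularises measures and fluxes so that this argument applies. It then controls
their kinetic energy, discretises time, and passes to the limit by weak
compactness in $L^1$. We also use the Hopf--Lax function, but we integrate it
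against the original curve and estimate one right derivative.

\subsection*{Gradient flow structure of diffusion equations}

The second theorem is an analogue of the result of Jordan, Kinderlehrer, and
Otto \cite{JKO}. It characterises the solutions to
\begin{equation}\label{eq:MKV}
  \partial_t\eta=\Delta\eta+\nabla\cdot\big(\eta(\nabla V+\nabla W[\mu])\big),
  \qquad \mu=\eta\lambda,
\end{equation}
by an energy-dissipation equality. Here $\lambda$ is the Lebesgue measure, $V$
is a potential that may jump at the vertices, and $W$ is an interaction kernel.
The core of the proof is a chain rule for the entropy. In \cite{EFMM} it is
obtained by regularising in time, regularising the logarithm, and regularising
in space, with a separate limit for each.

We use one time average with one parameter, and we prove only an
\emph{inequality} (Lemma~\ref{lem:entropy}). The average is started from zero,
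so the initial datum enters as a source term, which the variational formula for
the entropy controls. At the final time, lower semicontinuity suffices. The
opposite inequality follows by reversing time. Thus the convergence of the
regularised entropy at the endpoints never has to be examined. The same lemma
shows that weak solutions with finite initial entropy have finite dissipation,
a property which is assumed in \cite[Corollary~5.11]{EFMM}.

\medskip

Several ingredients are borrowed. Estimating $W_2$ along a curve by the
Hopf--Lax formula is an idea of Kuwada \cite{Kuw}, developed in
\cite{GKO,AGS14,GH}. The upper semicontinuous function $S$ in
Section~\ref{sec:CE} and its basic estimates come from
\cite[Section~3]{AGS13}; we include the few lines needed to prove them. The
construction of a velocity field by the Riesz theorem follows
\cite[Theorem~8.3.1]{AGS}, as does the one in \cite{EFMM}. Combining time
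differences with convexity is a classical way to prove chain rules for
parabolic equations; see Alt and Luckhaus \cite{AL}. The contribution of this
article is the way in which Lemmas~\ref{lem:flux} and~\ref{lem:entropy} shorten
the argument.

A different approach to the continuity equation represents its solutions by
measures on paths; see \cite[Theorem~8.2.1]{AGS} and \cite{ST,ALS}. No such
superposition principle is used here. Dynamical transport on networks,
including the distances $W_p$, is surveyed in \cite{BFMP}, and a chain rule for
graphs with reservoirs at the vertices is proved in \cite{HPS}. We do not
revisit the remaining results of \cite{EFMM}, namely the counterexample to
semi-convexity and the applications to metric slopes and the JKO scheme.
Statement numbers in \cite{EFMM} refer to the arXiv version.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation and lists the standard results that we
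use. Section~\ref{sec:CE} treats the continuity equation and the
Benamou--Brenier formula. The gradient flow theorem is stated and proved in
Section~\ref{sec:GF}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport}

Let $(X,\sd)$ be a compact geodesic space, and let $\cP(X)$ be the set of its
Borel probability measures. The squared Wasserstein distance $W_2^2(\mu,\nu)$
is the minimum of $\int\sd^2\dd\sigma$ over all couplings $\sigma$ of $\mu$ and
$\nu$. The space $(\cP(X),W_2)$ is compact and geodesic, and its topology is
that of weak convergence \cite[Chapters~6 and~7]{Vil}. For $\varphi\in C(X)$
and $\tau>0$ put
\begin{equation}\label{eq:HL}
  Q_\tau\varphi(x):=\min_{y\in X}
  \Big\{\varphi(y)+\frac{\sd^2(x,y)}{2\tau}\Big\}.
\end{equation}
Kantorovich duality \cite[Theorem~5.10]{Vil} states that
\begin{equation}\label{eq:dual}
  \frac{W_2^2(\mu,\nu)}{2\tau}
  =\sup_{\varphi\in C(X)}
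  \Big\{\int Q_\tau\varphi\dd\nu-\int\varphi\dd\mu\Big\}.
\end{equation}

A curve $(\mu_t)_{t\in[0,T]}$ is \emph{$p$-absolutely continuous} if there is
$g\in L^p(0,T)$ with $W_2(\mu_s,\mu_t)\le\int_s^tg_r\dd r$ for all $s\le t$. We
omit $p$ when $p=1$. For such a curve the \emph{metric derivative}
$|\dot\mu|(t):=\lim_{s\to t}W_2(\mu_s,\mu_t)/|s-t|$ exists for a.e.\ $t$, and
it is the a.e.\ smallest admissible $g$ \cite[Theorem~1.1.2]{AGS}.

Given $\m\in\cP(X)$, the \emph{relative entropy} is
$\Ent(\mu):=\int\rho\log\rho\dd\m$ if $\mu=\rho\m$, and $+\infty$ if $\mu$ has
no density. It satisfies the variational formula \cite[Lemma~1.4.3]{DE}
\begin{equation}\label{eq:DV}
  \Ent(\mu)=\sup\Big\{\int\log f\dd\mu\ :\
  f\in C(X),\ f>0,\ \int f\dd\m=1\Big\}.
\end{equation}
In particular, $\Ent$ is nonnegative and weakly lower semicontinuous.

\subsection{Metric graphs}

Fix a finite connected graph, and identify each edge $e$ with an interval
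$[0,\ell_e]$, where $0<\ell_e<\infty$. Gluing these intervals at the vertices
gives the \emph{metric graph} $\G$, with its shortest path distance $\sd$ and
its Lebesgue measure $\lambda$. We write $\E\subset\G$ for the union of the
open edges and $\nabla$ for the derivative along an edge. Functions on $\E$,
such as gradients and vector fields, are extended by zero to the vertices.

We use two spaces of functions.
\begin{itemize}
\item $W^{1,1}(\G)$ consists of the $\psi\in C(\G)$ that are absolutely
continuous on each edge, with norm
$\|\psi\|_\infty+\|\nabla\psi\|_{L^1(\lambda)}$.
\item $\cD$ consists of the $\psi\in C(\G)$ that are smooth on each edge and
constant near each vertex.
\end{itemize}
The space $\cD$ is dense in $W^{1,1}(\G)$, hence also in $C(\G)$. Indeed, on
each edge we may approximate $\nabla\psi$ in $L^1$ by functions in
$C_c^\infty(0,\ell_e)$ with the same integral, and then take the primitives
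that agree with $\psi$ at the endpoints.

For $\psi\in\cD$ the function $|\nabla\psi|$ is Lipschitz on $\G$. Integrating
it along a shortest path, we find a constant $C_\psi$ such that
\begin{equation}\label{eq:Taylor}
  |\psi(y)-\psi(x)|\le|\nabla\psi(x)|\,\sd(x,y)+C_\psi\,\sd^2(x,y)
  \qquad\text{for all }x,y\in\G.
\end{equation}

\section{The continuity equation on a metric graph}\label{sec:CE}

\subsection{Weak solutions}

Throughout this subsection, $(\mu_t,J_t)_{t\in[0,T]}$ is a measurable family of
probability measures $\mu_t$ on $\G$ and signed measures $J_t$ on $\E$ with
$\int_0^T|J_t|(\E)\dd t<\infty$.

\begin{definition}[Weak solution]\label{def:CE}
We say that $(\mu_t,J_t)$ \emph{solves the continuity equation} if
\begin{equation}\label{eq:CE}
  \int\psi\dd(\mu_t-\mu_s)=\int_s^t\!\int\nabla\psi\dd J_r\dd r
  \qquad\text{for all }0\le s<t\le T
\end{equation}
and for all $\psi\in C(\G)$ that are $C^1$ on each closed edge.
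\end{definition}

The following lemma replaces spatial regularisation.

\begin{lemma}[Integrated fluxes are bounded]\label{lem:flux}
Suppose that \eqref{eq:CE} holds for all $\psi\in\cD$. Then $t\mapsto\mu_t$ is
weakly continuous. For all $s<t$, the measure $K:=\int_s^tJ_r\dd r$ has a
bounded density with respect to $\lambda$, and
\begin{equation}\label{eq:K}
  \int\psi\dd(\mu_t-\mu_s)=\int\nabla\psi\dd K
  \qquad\text{for all }\psi\in W^{1,1}(\G).
\end{equation}
In particular, \eqref{eq:CE} holds for every Lipschitz function $\psi$ and
every bounded Borel representative of $\nabla\psi$, so that $(\mu_t,J_t)$
solves the continuity equation.
\end{lemma}

\begin{proof}
Weak continuity follows from \eqref{eq:CE} and the density of $\cD$ in $C(\G)$.
By Fubini's theorem, \eqref{eq:K} holds for $\psi\in\cD$. Taking
$\psi\in C_c^\infty(0,\ell_e)$, we see that the distributional derivative of
$K$ on the edge $e$ is $\mu_s-\mu_t$. Hence $K$ has the bounded density
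$x\mapsto c_e+(\mu_s-\mu_t)((0,x])$ on $e$, for some constant $c_e$. Both sides
of \eqref{eq:K} are therefore continuous on $W^{1,1}(\G)$, in which $\cD$ is
dense. The last assertion follows from $K\ll\lambda$ and Fubini's theorem.
\end{proof}

\begin{remark}
Definition~\ref{def:CE} is the integrated form of \cite[Definition~3.2]{EFMM}.
There $J_t$ may also charge the endpoints of the edges. This is no more
general: gradients of functions in $\cD$ vanish at the endpoints, so by
Lemma~\ref{lem:flux} the restriction of such a flux to $\E$ is again a
solution. Open time intervals cause no change either. In
Theorem~\ref{thm:AC}(i) the curve extends to $[0,T]$ by completeness, and part
(ii) can be applied on compact subintervals.
\end{remark}

\subsection{Characterisation of absolutely continuous curves}

The next result is \cite[Theorem~3.8]{EFMM}.

\begin{theorem}[Absolutely continuous curves]\label{thm:AC}\mbox{}
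\begin{enumerate}
\item[(i)] For every absolutely continuous curve $(\mu_t)_{t\in[0,T]}$ in
$(\cP(\G),W_2)$ there is a Borel vector field $v:(0,T)\times\E\to\R$ such that
$(\mu_t,v_t\mu_t)$ solves the continuity equation and
$\|v_t\|_{L^2(\mu_t)}=|\dot\mu|(t)$ for a.e.\ $t$.
\item[(ii)] If $(\mu_t,v_t\mu_t)$ solves the continuity equation and
$\int_0^T\|v_t\|_{L^2(\mu_t)}\dd t<\infty$, then $(\mu_t)$ is absolutely
continuous and $|\dot\mu|(t)\le\|v_t\|_{L^2(\mu_t)}$ for a.e.\ $t$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(ii)}]
Fix $\eps>0$ and set $\tau_t:=\eps+\int_0^t\|v_r\|_{L^2(\mu_r)}\dd r$. We will
show that $W_2(\mu_0,\mu_T)\le\tau_T$. This suffices, since we may let
$\eps\to0$ and replace $[0,T]$ by any subinterval.

\smallskip
\emph{Step 1.} Fix $\varphi\in C(\G)$. The function
$u_t(x):=Q_{\tau_t}\varphi(x)$ is continuous in $(t,x)$ and Lipschitz in $x$.
Define
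\[
  S_t(x):=\frac1{\tau_t}\max\big\{\sd(x,y)\ :\
  y\text{ attains the minimum defining }u_t(x)\big\}.
\]
Limits of minimisers are minimisers and $\G$ is compact, so $S$ is well
defined, bounded, and upper semicontinuous on $[0,T]\times\G$. Let $y$ realise
$S_s(x)$. Using $y$ as a competitor for $u_t(x')$ gives
\[
  u_t(x')-u_s(x)\le
  \frac{\big(\tau_sS_s(x)+\sd(x,x')\big)^2}{2\tau_t}-\frac{\tau_sS_s(x)^2}{2}.
\]
Take first $x'=x$. Then take $s=t$ and let $x'\to x$ from either side along an
edge. This yields
\begin{equation}\label{eq:HJ}
  u_t-u_s\le-(\tau_t-\tau_s)\frac{\tau_s}{2\tau_t}S_s^2
  \qquad\text{and}\qquad |\nabla u_t|\le S_t .
\end{equation}
We set $\nabla u_t:=0$ where the derivative does not exist, so that both
inequalities hold at \emph{every} point of $\G$.

\smallskip
\emph{Step 2.} Put $f(t):=\int u_t\dd\mu_t$ and
$A(t,r):=\|S_t\|_{L^2(\mu_r)}$. Since $r\mapsto\mu_r$ is weakly continuous, $f$
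is continuous. Moreover, $A$ is upper semicontinuous, by the portmanteau
theorem for the measures $\delta_t\otimes\mu_r$. Lemma~\ref{lem:flux} allows us
to take $\psi=u_t$ in \eqref{eq:CE}. For $s<t$, \eqref{eq:HJ} and the
Cauchy--Schwarz inequality then give
\begin{align*}
  f(t)-f(s)
  &=\int(u_t-u_s)\dd\mu_s+\int_s^t\!\int\nabla u_t\,v_r\dd\mu_r\dd r\\
  &\le(\tau_t-\tau_s)
  \Big[-\frac{\tau_s}{2\tau_t}A(s,s)^2+\sup_{s\le r\le t}A(t,r)\Big].
\end{align*}
As $t\downarrow s$, the upper limit of the bracket is at most
$A(s,s)-\frac12A(s,s)^2\le\frac12$.

Let $c>\frac12$ and $F(t):=f(t)-c\tau_t$. We have shown that, for each $s<T$,
we have $F(t)\le F(s)$ for all $t>s$ close to $s$. Since $F$ is continuous,
there is a largest $s$ with $F(s)\le F(0)$, and it must be $T$. Letting
$c\downarrow\frac12$ and using $u_0\le\varphi$, we obtain
\[
  \int Q_{\tau_T}\varphi\dd\mu_T-\int\varphi\dd\mu_0
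  \le f(T)-f(0)\le\frac{\tau_T}{2}.
\]
As $\varphi$ is arbitrary, \eqref{eq:dual} gives
$W_2^2(\mu_0,\mu_T)\le\tau_T^2$.
\end{proof}

\begin{proof}[Proof of \textup{(i)}]
Write $g:=|\dot\mu|$ and $M:=\int_0^Tg\dd t$. For $\psi\in\cD$, integrating
\eqref{eq:Taylor} against an optimal coupling gives
\[
  \Big|\int\psi\dd(\mu_s-\mu_t)\Big|
  \le\|\nabla\psi\|_{L^2(\mu_t)}W_2(\mu_s,\mu_t)+C_\psi W_2^2(\mu_s,\mu_t).
\]
Hence $t\mapsto\int\psi\dd\mu_t$ is absolutely continuous. Its derivative
$D_t\psi$ satisfies $|D_t\psi|\le g(t)\|\nabla\psi\|_{L^2(\mu_t)}$ at every $t$
where $D_t\psi$ and $g(t)$ exist.

Let $\pi:=g(t)\mu_t(\D x)\dd t$ on $(0,T)\times\E$. Consider finite sums
$\Phi_t=\sum_ia_i(t)\psi_i$ with $a_i$ bounded and Borel and $\psi_i\in\cD$.
For a.e.\ $t$ all the derivatives $D_t\psi_i$ exist, so the last bound applies
to $\psi=\Phi_t$. Thus
\[
  \Big|\int_0^TD_t\Phi_t\dd t\Big|
  \le\int_0^Tg(t)\|\nabla\Phi_t\|_{L^2(\mu_t)}\dd t
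  \le\sqrt M\,\|\nabla\Phi\|_{L^2(\pi)} .
\]
By the Riesz theorem, there is a Borel function $\zeta$ with
$\|\zeta\|_{L^2(\pi)}\le\sqrt M$ such that
$\int_0^TD_t\Phi_t\dd t=\int\zeta\,\nabla\Phi\dd\pi$ for all such $\Phi$. Set
$v_t:=g(t)\zeta_t$. Then
\[
  \int_0^T\|v_t\|_{L^2(\mu_t)}\dd t\le\sqrt M\,\|\zeta\|_{L^2(\pi)}
  \le\int_0^Tg\dd t .
\]
The choice $\Phi_r=\one_{[s,t]}(r)\psi$ gives \eqref{eq:CE} with
$J_r=v_r\mu_r$ for $\psi\in\cD$, so the continuity equation holds by
Lemma~\ref{lem:flux}. Part (ii) shows that $g(t)\le\|v_t\|_{L^2(\mu_t)}$ a.e.,
and the last display forces equality.
\end{proof}

\begin{corollary}[Benamou--Brenier formula]
For all $\mu,\nu\in\cP(\G)$,
\[
  W_2^2(\mu,\nu)=\min\int_0^1\!\int_\E|v_t|^2\dd\mu_t\dd t ,
\]
where $(\mu_t,v_t\mu_t)_{t\in[0,1]}$ ranges over the solutions to the
continuity equation with $\mu_0=\mu$ and $\mu_1=\nu$.
\end{corollary}

\begin{proof}
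By Theorem~\ref{thm:AC}(ii) and the Cauchy--Schwarz inequality, every solution
has energy at least $W_2^2(\mu,\nu)$. Part (i), applied to a constant speed
geodesic, provides a solution with exactly this energy.
\end{proof}

\section{Gradient flows over a metric graph}\label{sec:GF}

Let $V:\E\to\R$ be bounded and Borel. This includes the potentials of
\cite{EFMM}, which are Lipschitz on each edge. Let $W:\G\times\G\to\R$ be
symmetric and $L$-Lipschitz in each variable. Put $\m:=e^{-V}\lambda$ and
$W[\mu](x):=\int W(x,y)\dd\mu(y)$. With the entropy taken relative to $\m$, the
\emph{free energy} is
\[
  \cF(\mu):=\Ent(\mu)+\cW(\mu),\qquad
  \cW(\mu):=\frac12\int W[\mu]\dd\mu .
\]
Adding a constant to $V$ only shifts $\cF$ by a constant, so we assume that
$\m(\G)=1$. The functional $\cW$ is bounded and weakly continuous, and $\cF$ is
bounded from below.

\subsection{Weak solutions and dissipation}

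The following two definitions are taken from \cite[Section~5.1]{EFMM}.

\begin{definition}[Weak solution]
A curve $\mu_t=\rho_t\m$, $t\in[0,T]$, in $\cP(\G)$ is a \emph{weak solution}
to \eqref{eq:MKV} if $\rho_t\in W^{1,1}(\G)$ for a.e.\ $t$ and $(\mu_t,J_t)$
solves the continuity equation with
$J_t:=-(\nabla\rho_t+\rho_t\nabla W[\mu_t])\m$.
\end{definition}

\begin{definition}[Dissipation]
If $\mu=\rho\m$ with $\rho\in W^{1,1}(\G)$, and
$\nabla\rho+\rho\nabla W[\mu]=\rho w$ for some $w\in L^2(\mu)$, then
$\cI(\mu):=\|w\|_{L^2(\mu)}^2$. In all other cases $\cI(\mu):=+\infty$.
\end{definition}

Since $\rho\ge0$, we have $\nabla\rho=0$ a.e.\ on $\{\rho=0\}$. All quotients
by $\rho$ are understood to be zero on this set. For a weakly continuous curve
with $\mu_t=\rho_t\m$ and $\rho_t\in W^{1,1}(\G)$ for a.e.\ $t$, the bound
$|\nabla W[\mu_t]|\le L$ shows that\footnote{There is no problem of
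measurability. The map $\rho\mapsto\rho\m$ is a continuous injection of the
Polish space of probability densities in $W^{1,1}(\G)$ into $\cP(\G)$. It
therefore has a Borel image and a Borel inverse \cite[Section~15.A]{Kec}, so
$t\mapsto\rho_t\in W^{1,1}(\G)$ is measurable.}
\begin{equation}\label{eq:Fisher}
  \int_0^T\cI(\mu_t)\dd t<\infty
  \quad\Longleftrightarrow\quad
  \int_0^T\!\int\frac{|\nabla\rho_t|^2}{\rho_t}\dd\m\dd t<\infty .
\end{equation}
Also $\|\rho_t\|_\infty\le1+\|\nabla\rho_t\|_{L^1(\lambda)}$, because
$\min\rho_t\le1$ and $\G$ is connected. Consequently,
\begin{equation}\label{eq:L1}
  \rho\in L^1\big(0,T;W^{1,1}(\G)\big)
\end{equation}
in each of two situations: when $\int_0^T\cI(\mu_t)\dd t<\infty$, by the
Cauchy--Schwarz inequality; and when $(\mu_t)$ is a weak solution, because then
$\int_0^T|J_t|(\E)\dd t<\infty$.

\subsection{Energy-dissipation equality}

We can now state the main theorem. Its first two assertions are
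\cite[Theorem~5.7]{EFMM}; the third is an addition.

\begin{theorem}\label{thm:EDE}
Let $(\mu_t)_{t\in[0,T]}$ be a $2$-absolutely continuous curve in
$(\cP(\G),W_2)$ with $\cF(\mu_0)<\infty$. Then
\[
  \cL_T(\mu):=\cF(\mu_T)-\cF(\mu_0)
  +\frac12\int_0^T\big(|\dot\mu|^2(t)+\cI(\mu_t)\big)\dd t\ge0 .
\]
Equality holds if and only if $(\mu_t)$ is a weak solution to \eqref{eq:MKV}.
Furthermore, every weak solution with $\cF(\mu_0)<\infty$ is $2$-absolutely
continuous and satisfies $\int_0^T\cI(\mu_t)\dd t<\infty$.
\end{theorem}

The proof uses time averages. For $0<h<T$ and an integrable function $f$ on
$(0,T)$ with values in a Banach space, set
\[
  f^h_t:=\frac1h\int_{\max\{t-h,0\}}^tf_s\dd s .
\]
Then $f^h_0=0$ and $f^h\to f$ in $L^1$ as $h\to0$. The function $f^h$ is
absolutely continuous, with $h\,\partial_tf^h_t=f_t-\one_{\{t>h\}}f_{t-h}$ for
a.e.\ $t$. Averaging commutes with $\nabla$.

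Suppose that $(\mu_t,U_t\m)$ solves the continuity equation, that
$\mu_t=\rho_t\m$ for a.e.\ $t$, and that \eqref{eq:L1} holds. We apply
Lemma~\ref{lem:flux} between the times $\max\{t-h,0\}$ and $t$, so that
$K=hU^h_t\m$. It shows that $U^h_t$ is essentially bounded and that, for a.e.\
$t$ and all $\psi\in W^{1,1}(\G)$,
\begin{equation}\label{eq:averaged}
  \int\psi\,\partial_t\rho^h_t\dd\m
  =\int\nabla\psi\,U^h_t\dd\m+\frac{\one_{\{t<h\}}}{h}\int\psi\dd\mu_0 .
\end{equation}

\begin{lemma}[Entropy inequality]\label{lem:entropy}
In this situation, if $\Ent(\mu_0)<\infty$, then
\[
  \Ent(\mu_T)\le\Ent(\mu_0)
  +\liminf_{h\to0}\int_0^T\!\int
  \frac{\nabla\rho^h_t\,U^h_t}{\rho^h_t+h}\dd\m\dd t .
\]
\end{lemma}

\begin{proof}
Put $r_t:=\rho^h_t+h$ and $\theta_t:=\int r_t\dd\m$, and let
\[
  H(t):=\int r_t\log r_t\dd\m-\theta_t\log\theta_t
  =\theta_t\Ent\Big(\frac{r_t}{\theta_t}\m\Big).
\]
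The curve $t\mapsto r_t$ is absolutely continuous and a.e.\ differentiable in
$C(\G)$, and $r_t\ge h$. Hence $H$ is absolutely continuous, with
$H'(t)=\int\log(r_t/\theta_t)\,\partial_t\rho^h_t\dd\m$. We take
$\psi=\log(r_t/\theta_t)\in W^{1,1}(\G)$ in \eqref{eq:averaged}. As
$r_t/\theta_t$ is a positive continuous probability density, \eqref{eq:DV}
gives $\int\psi\dd\mu_0\le\Ent(\mu_0)$. Since $H(0)=0$, integration in time
yields
\[
  H(T)\le\Ent(\mu_0)
  +\int_0^T\!\int\frac{\nabla\rho^h_t\,U^h_t}{\rho^h_t+h}\dd\m\dd t .
\]
As $h\to0$, we have $\theta_T=1+h\to1$ and $r_T\m/\theta_T\to\mu_T$ weakly.
The claim follows from the lower semicontinuity of the entropy.
\end{proof}

\begin{proposition}[Chain rule]\label{prop:chain}
Let $(\mu_t,v_t\mu_t)$ solve the continuity equation for a Borel vector field
$v$, and assume that
$\int_0^T\big(\|v_t\|^2_{L^2(\mu_t)}+\cI(\mu_t)\big)\dd t<\infty$. Let $w_t$ be
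the field in the definition of $\cI(\mu_t)$. Then $\cF(\mu_t)<\infty$ for every
$t\in[0,T]$, and
\[
  \cF(\mu_t)-\cF(\mu_s)=\int_s^t\!\int w_r\,v_r\dd\mu_r\dd r
  \qquad\text{for all }0\le s<t\le T.
\]
\end{proposition}

\begin{proof}
Write $\mu_t=\rho_t\m$ for a.e.\ $t$, and put $U:=\rho v$.

\smallskip
\emph{Step 1: the entropy.} By assumption and \eqref{eq:Fisher}, the function
$\Gamma:=(|\nabla\rho|^2+U^2)/(2\rho)$ is integrable on $(0,T)\times\G$. The
Cauchy--Schwarz inequality in time gives
$|\nabla\rho^h|^2\le\rho^h\,(|\nabla\rho|^2/\rho)^h$ and
$|U^h|^2\le\rho^h\,(U^2/\rho)^h$. Therefore
\[
  p_h:=\frac{\nabla\rho^h\,U^h}{\rho^h+h}
  \qquad\text{satisfies}\qquad |p_h|\le\Gamma^h .
\]
Choose a sequence $h\to0$ along which $\rho^h$, $\nabla\rho^h$, $U^h$, and
$\Gamma^h$ converge a.e. Then $p_h\to v\nabla\rho$ a.e. This is clear on
$\{\rho>0\}$, while on $\{\rho=0\}$ both $\Gamma$ and $\nabla\rho$ vanish. The
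majorants $\Gamma^h$ converge in $L^1$, so $p_h\to v\nabla\rho$ in $L^1$ by
generalised dominated convergence.

The same argument applies on every subinterval $[s,t]$, and also to the
time-reversed solution $(\mu_{s+t-r},-v_{s+t-r}\mu_{s+t-r})_{r\in[s,t]}$. With
$P:=\int_s^t\!\int v_r\nabla\rho_r\dd\m\dd r$, Lemma~\ref{lem:entropy} thus
gives
\[
  \Ent(\mu_t)\le\Ent(\mu_s)+P
  \qquad\text{and}\qquad
  \Ent(\mu_s)\le\Ent(\mu_t)-P ,
\]
each inequality being trivial if its right-hand side is infinite. The entropy
is finite at almost every time, since $\rho_t$ is bounded for a.e.\ $t$. Hence
it is finite at all times, and $\Ent(\mu_t)-\Ent(\mu_s)=P$.

\smallskip
\emph{Step 2: the interaction energy.} Let $B_t:=\nabla W[\mu_t]$. For
$t\ge h$, $\mu^h_t:=\rho^h_t\m$ is a probability measure and
$\nabla W[\mu^h_t]=B^h_t$. By the symmetry of $W$ and \eqref{eq:averaged},
\[
  \cW(\mu^h_T)-\cW(\mu^h_h)
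  =\int_h^T\!\int W[\mu^h_t]\,\partial_t\rho^h_t\dd\m\dd t
  =\int_h^T\!\int B^h_t\,U^h_t\dd\m\dd t .
\]
As $h\to0$, we have $\mu^h_h\to\mu_0$ and $\mu^h_T\to\mu_T$ weakly. Moreover,
$U^h\to U$ and $B^h\to B$ in $L^1$, with $|B^h|\le L$. It follows that
$\cW(\mu_T)-\cW(\mu_0)=\int_0^T\!\int\rho_tB_tv_t\dd\m\dd t$, and the same
holds on every subinterval. Since $\nabla\rho+\rho B=\rho w$, adding the two
identities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EDE}]
\emph{Step 1.} Let $(\mu_t)$ be $2$-absolutely continuous with
$\cF(\mu_0)<\infty$. If $\int_0^T\cI(\mu_t)\dd t=\infty$, then
$\cL_T(\mu)=+\infty$, because $\cF$ is bounded from below. Otherwise, take $v$
from Theorem~\ref{thm:AC}(i). By Proposition~\ref{prop:chain}, every $\mu_t$
has finite entropy, hence a density, and
\[
  \cL_T(\mu)=\frac12\int_0^T\|v_t+w_t\|^2_{L^2(\mu_t)}\dd t\ge0 .
\]
If $\cL_T(\mu)=0$, then
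$v_t\mu_t=-w_t\mu_t=-(\nabla\rho_t+\rho_t\nabla W[\mu_t])\m$ for a.e.\ $t$, so
$(\mu_t)$ is a weak solution.

\smallskip
\emph{Step 2.} Conversely, let $(\mu_t)$ be any weak solution with
$\cF(\mu_0)<\infty$. Its flux is $U_t\m$, where $U=-\nabla\rho-\rho B$ and
$B_t=\nabla W[\mu_t]$. Since $|(\rho B)^h|\le L\rho^h$, we have
\[
  \frac{\nabla\rho^h\,U^h}{\rho^h+h}
  \le-\frac{|\nabla\rho^h|^2}{\rho^h+h}+L|\nabla\rho^h|
  \le-\frac12\,\frac{|\nabla\rho^h|^2}{\rho^h+h}+\frac{L^2}{2}(\rho^h+h).
\]
We insert this in Lemma~\ref{lem:entropy} and use $\Ent(\mu_T)\ge0$. Together
with Fatou's lemma along an a.e.\ convergent sequence, this gives
\[
  \int_0^T\!\int\frac{|\nabla\rho_t|^2}{\rho_t}\dd\m\dd t
  \le\limsup_{h\to0}\int_0^T\!\int
  \frac{|\nabla\rho^h_t|^2}{\rho^h_t+h}\dd\m\dd t
  \le2\Ent(\mu_0)+L^2T .
\]
By \eqref{eq:Fisher}, $\int_0^T\cI(\mu_t)\dd t<\infty$, and the flux equals
$-w_t\mu_t$. Theorem~\ref{thm:AC}(ii) shows that the curve is $2$-absolutely
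continuous, with $|\dot\mu|^2(t)\le\cI(\mu_t)$ a.e.
Proposition~\ref{prop:chain} with $v=-w$ gives
$\cF(\mu_T)-\cF(\mu_0)=-\int_0^T\cI(\mu_t)\dd t$. Hence $\cL_T(\mu)\le0$, and
Step~1 implies that $\cL_T(\mu)=0$.
\end{proof}

\end{document}
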